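\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremprime}{Theorem \ref{main}$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\word}[1]{\textbf{#1}}
\newcommand{\os}[1]{\underline{\chi}^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}

\title{Toric quotients, one reflection at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

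\begin{abstract}
Let $W$ be a finite reflection group with chamber $D$, acting on a lattice and
preserving a saturated affine semigroup $S$ in it. Crowley, Gong, and Simpson
proved that $\Z[S]^W \cong \Z[D \cap S]$, and deduced that
$X_P/W \cong X_{P \cap D}$ for projective toric varieties. We give a short
elementary proof. A single lemma, proved by reflecting one term of a sum,
replaces the dominance order, the description of convex hulls of orbits, and
Bourbaki's theorem on exponential invariants. We also prove, without case
analysis or a computer, their theorem that a real permutohedral variety has
contractible quotient by its Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By the fundamental theorem on symmetric polynomials, $\A^n/S_n$ is again an
affine space. For other finite groups of toric automorphisms, the quotient may
not be a toric variety at all \cite[Remark 8.2]{HMSS21}. What distinguishes
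$S_n$ is that it is generated by reflections.

Fix a finite-dimensional Euclidean space $V$. For nonzero $\alpha \in V$, put
$\alpha^\vee = 2\alpha/\ip{\alpha,\alpha}$. The \word{reflection} along
$\alpha$ is
\[
  s_\alpha(v) := v - \ip{v,\alpha^\vee}\alpha .
\]
Throughout, $W$ is a finite group generated by reflections of $V$, the cone $D$
is one of its closed chambers, and $M \subset V$ is a $W$-stable lattice of full
rank. When $M$ is a weight lattice, $\Z[M]^W$ is a polynomial ring by a theorem
of Bourbaki \cite[VI.3.4, Theorem 1]{B02}. Farkas \cite{F86} and Lorenz
\cite{L01,L05} passed from this case to arbitrary lattices.

\begin{theorem}[{\cite[Theorem 6.1.1]{L05}}]\label{lorenz}
The rings $\Z[D \cap M]$ and $\Z[M]^W$ are isomorphic.
\end{theorem}

\subsection{}
An \word{affine semigroup} in $M$ is a finitely generated submonoid
$S \subset M$. It is \word{saturated} if it contains every $m \in M$ that has a
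positive integer multiple in $S$. Our purpose is to give a simpler proof of the
following theorem of Crowley, Gong, and Simpson.

\begin{theorem}[{\cite[Theorem 1.2]{CGS24}}]\label{main}
For every $W$-stable saturated affine semigroup $S \subset M$, the rings
$\Z[D \cap S]$ and $\Z[S]^W$ are isomorphic.
\end{theorem}

The theorem has an affine and a projective geometric form, both also from
\cite{CGS24}.

\begin{theoremprime}
For $S$ as above, $\Spec \Z[D \cap S]$ is a normal affine toric variety, and it
is isomorphic to $(\Spec \Z[S])/W$.
\end{theoremprime}

\begin{corollary}\label{projective}
For every $W$-stable, full-dimensional, $M$-rational polytope $P \subset V$, the
projective toric varieties of $P$ and $P \cap D$ satisfy
$X_P/W \cong X_{P \cap D}$.
\end{corollary}

Corollary \ref{projective} settled a question of Horiguchi, Masuda, Shareshian,
and Song \cite{HMSS21}. Blume \cite{B15} had treated permutohedra of types A, B,
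and C. Cohomological and homotopical counterparts appear in
\cite{HMSS21,GHL24,G24} and, more recently, in \cite{G26,Gui26}.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite[\S\S2--3]{CGS24}. It maps each monomial to a product of orbit sums, and
has three stages. First, the map is shown to be an isomorphism on the whole
weight group, by proving Bourbaki's theorem with two inductions that use the
dominance order. Second, the map is shown to respect $S$. For this, $S$ is
written as the set of lattice points of a cone, and a separating hyperplane
argument relates the dominance order to convex hulls of orbits. Third, the
preimage of $\Z[S]^W$ is identified.

We keep the map and replace all three stages by one observation. Suppose that a
sum $x = v_1 + \cdots + v_k$ lies in $D$, but one of its terms does not.
Applying a suitable simple reflection $s$ to that term alone gives a new sum $y$
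such that
\[
  \text{$y$ is longer than $x$,} \qquad \text{and} \qquad
  \text{$x$ lies between $y$ and $sy$.}
\]
The first property makes the map unitriangular with respect to Euclidean length.
The second, with the definition of saturation, puts its image in $\Z[S]$. Neither
Theorem \ref{lorenz} nor Bourbaki's theorem is used; the former is the case
$S = M$.

The map, and the plan of showing that it is unitriangular, come from
\cite{B02,F86,L01,CGS24}. The observation above is a relative of the classical
root string argument for saturated sets of weights \cite[\S13.4]{H72}. For
ordinary symmetric polynomials, induction on the sum of the squares of the
exponents appears in \cite{BSC17}.

\subsection{}
A second result of \cite{CGS24} concerns the real points $X_P^\R$ and their
topological quotient. A \word{$W$-permutohedron} is the convex hull of a free
$W$-orbit in $M$.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{CGS24}}]\label{real}
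Let $\Phi$ be a crystallographic root system spanning $V$, with Weyl group $W$
and root lattice $M$. Then $X_P^\R/W$ is contractible for every
$W$-permutohedron $P$.
\end{theorem}

This is proved in \cite{CGS24} for irreducible $\Phi$, by a study of words in the
simple reflections for each classical type and by computer for the exceptional
types. Here too a single reflection suffices. We show that each
positive-dimensional cell of $X_P^\R$ is stabilized by a reflection, and then
collapse its image in the quotient by an argument of Allcock, Corey, and Payne
\cite[Proposition 5.1]{ACP22}.

\subsection*{Organization}
Section \ref{groups} lists the facts about reflection groups that we need.
Section \ref{proofs} proves Theorem \ref{main} and derives its geometric forms.
Section \ref{realpoints} proves Theorem \ref{real}; it is independent of
Section \ref{proofs}.

\section{Reflection groups and lattices}\label{groups}

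\subsection{}\label{chambers}
There are linearly independent vectors $\alpha_1, \ldots, \alpha_r$, the
\word{simple roots}, such that
\[
  D = \{ v \in V : \ip{v,\alpha_i} \geq 0 \text{ for all } i \}
\]
and the following hold \cite[Theorems 1.5 and 1.12]{H90}:
\begin{enumerate}
\item the reflections $s_i := s_{\alpha_i}$ generate $W$;
\item every $W$-orbit in $V$ has exactly one point in $D$.
\end{enumerate}

\subsection{}\label{lattices}
The group $(1-s_i)M$ is a nonzero subgroup of $M \cap \R\alpha_i$, so it is
infinite cyclic. Rescale $\alpha_i$ by a positive factor to make it a generator;
this changes neither $s_i$ nor $D$. Then $\alpha_i \in M$, and $M$ lies in the
\word{weight group}
\[
  \Lambda := \{ v \in V : \ip{v,\alpha_i^\vee} \in \Z \text{ for all } i \}.
\]
If $v \in \Lambda$, then $s_i v - v \in \Z\alpha_i \subset M$. So each $s_i$
preserves the coset $v + M$, and therefore
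\begin{equation}\label{coset}
  Wv \subset v + M \subset \Lambda \qquad \text{for all } v \in \Lambda .
\end{equation}

\section{Proofs of Theorem \ref{main} and its geometric forms}\label{proofs}

In this section:
\begin{itemize}
\item $S \subset M$ is a $W$-stable saturated affine semigroup;
\item the simple roots are scaled as in \S\ref{lattices};
\item $\lambda_1, \ldots, \lambda_r \in D \cap \Lambda$ are vectors with
  $\ip{\lambda_i,\alpha_j^\vee} = \delta_{ij}$, which exist because the
  $\alpha_j^\vee$ are linearly independent;
\item $\Z[V]$ is the group ring of $V$, with basis $\{\chi^v\}$, and
  $\os{v} := \sum_{x \in Wv} \chi^x$ is the \word{orbit sum} of $v$.
\end{itemize}
Since $W$ permutes the monomials of $\Z[S]$, the orbit sums $\os{u}$ with
$u \in D \cap S$ are a $\Z$-basis of $\Z[S]^W$.

\subsection{}
We begin with the one lemma that the proof requires.

\begin{lemma}\label{key}
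Let $u_1, \ldots, u_k \in D \cap \Lambda$, and suppose that
$u := u_1 + \cdots + u_k$ lies in $S$. Then there are integers $n_x$ with
\[
  \os{u_1} \cdots \os{u_k}
  = \os{u} + \sum_{\substack{x \in D \cap S \\ |x| < |u|}} n_x \os{x}.
\]
\end{lemma}

\begin{proof}
The set $E := Wu_1 + \cdots + Wu_k$ is finite and $W$-stable, and it lies in
$u + M = M$ by \eqref{coset}. The product equals
$\sum_{x \in D \cap E} n_x \os{x}$, where $n_x$ counts the expressions
$x = v_1 + \cdots + v_k$ with $v_j \in Wu_j$ for all $j$.

Consider such an expression in which $x \in D$ and some $v_j \neq u_j$. Then
$v_j \notin D$, so there is a simple root $\alpha$ for which the integers
$c := -\ip{v_j,\alpha^\vee}$ and $a := \ip{x,\alpha^\vee}$ satisfy $c > 0$ and
$a \geq 0$. Replacing $v_j$ by $s_\alpha v_j$ shows that $y := x + c\alpha$ lies
in $E$. As $\ip{x,\alpha} \geq 0$ and $s_\alpha y = x - (a+c)\alpha$, we have
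\begin{equation}\label{step}
  |y| > |x| \qquad \text{and} \qquad (a+2c)\,x = (a+c)\,y + c\,s_\alpha y .
\end{equation}

We use this twice. Since $W$ preserves lengths, any nonempty $W$-stable subset of
$E$ has a longest element that lies in $D$.

First, let $x \in D$ be any longest element of $E$. By the inequality in
\eqref{step}, its only expression is $u_1 + \cdots + u_k$. Hence $x = u$ and
$n_u = 1$, and all other points of $D \cap E$ are shorter than $u$.

Second, suppose that $E \setminus S$ is nonempty, and let $x \in D$ be a longest
element of it. Then $x \neq u$, so \eqref{step} applies. The points $y$ and
$s_\alpha y$ of $E$ are longer than $x$, so they lie in $S$. Thus
$(a+2c)x \in S$, and saturation gives $x \in S$, a contradiction. Hence
$E \subset S$.
\end{proof}

\subsection{}
The theorem now follows directly.

\begin{proof}[Proof of Theorem \ref{main}]
For $u \in D \cap S$, put $b_i := \ip{u,\alpha_i^\vee} \in \Z_{\geq 0}$ and
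$z := u - \sum_i b_i \lambda_i$. The vector $z$ is orthogonal to every simple
root, so $z \in D \cap \Lambda$ and $\os{z} = \chi^z$. Because $z$ and the $b_i$
are additive in $u$, the formula
\[
  \Psi(\chi^u) := \chi^z \prod_{i=1}^r \bigl(\os{\lambda_i}\bigr)^{b_i}
\]
defines a ring homomorphism $\Psi \colon \Z[D \cap S] \to \Z[V]$. By Lemma
\ref{key}, $\Psi(\chi^u)$ is $\os{u}$ plus an integer combination of orbit sums
of shorter elements of $D \cap S$. In particular, it lies in $\Z[S]^W$.

Each ball contains finitely many lattice points, so we may list $D \cap S$ in
order of nondecreasing length. In the bases $\{\chi^u\}$ and $\{\os{u}\}$, the
matrix of $\Psi \colon \Z[D \cap S] \to \Z[S]^W$ is then triangular with ones on
the diagonal. So $\Psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$'$]
The quotient is $\Spec \Z[S]^W$, so it remains to see that $D \cap S$ is a
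saturated affine semigroup \cite[Theorem 1.3.5]{CLS11}. Saturation is inherited
from $S$. Finite generation follows from Gordan's lemma
\cite[Proposition 1.2.17]{CLS11}, since $D$ is cut out by the functionals
$\ip{-,\alpha_i^\vee}$, which are integral on $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
The polytope $P \cap D$ is rational because $D$ is. It is full-dimensional
because its $W$-translates cover $P$. We have $X_P = \Proj A$, where
$A = \Z[S_P]$ is graded by the first coordinate of the saturated affine semigroup
\[
  S_P := \{ (t,m) \in \Z_{\geq 0} \times M : m \in tP \}.
\]
Let $W$ act on $\R \times V$ through the second factor. Then $\R \times D$ is a
chamber, and it meets $S_P$ in $S_{P \cap D}$. Theorem \ref{main} gives an
isomorphism $\Psi \colon \Z[S_{P \cap D}] \to A^W$. It is graded, because the
first coordinate is constant on each $W$-orbit.

Finally, we recall why $\Proj A^W = X_P/W$. Each homogeneous $f \in A$ of
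positive degree is a root of $\prod_{w}(T - wf)$, whose non-leading coefficients
are homogeneous invariants of positive degree. Hence the $W$-stable affine open
sets $\Spec A[g^{-1}]_0$, for such invariants $g$, cover $X_P$. Their quotients
are the charts $\Spec A^W[g^{-1}]_0$ of $\Proj A^W$.
\end{proof}

\begin{example}
Let $W = S_3$ permute the coordinates of $M = \Z^3$, let $S = \Z_{\geq 0}^3$, and
let $D$ consist of the weakly decreasing vectors. Then
$\Psi(\chi^{(p,q,t)}) = e_1^{p-q} e_2^{q-t} e_3^{t}$, where the $e_i$ are the
elementary symmetric polynomials. For instance,
\[
  \Psi(\chi^{(2,1,0)}) = \os{(1,0,0)}\,\os{(1,1,0)}
  = \os{(2,1,0)} + 3\,\os{(1,1,1)}.
\]
One of the three expressions for $x = (1,1,1)$ is $(0,1,0) + (1,0,1)$.
Reflecting its first term along $\alpha = (1,-1,0)$ gives the longer vector
$y = (2,0,1)$, and $x$ is the midpoint of $y$ and $s_\alpha y = (0,2,1)$.
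\end{example}

\begin{remark}[Weaker hypotheses]
The proof of Theorem \ref{main} does not use finite generation. It uses
saturation only to pass from $y \in S$ to $y - c\alpha_i \in S$ for integers
$0 < c < \ip{y,\alpha_i^\vee}$. So the theorem holds for every $W$-stable
submonoid of $M$ with this property, normal or not. Also, the orbit sums are a
basis of the invariants over every commutative ring, so any such ring may replace
$\Z$ in the results of this section.
\end{remark}

\section{Real permutohedral varieties modulo Weyl groups}\label{realpoints}

We assume the hypotheses of Theorem \ref{real}, and use the following notation:
\begin{itemize}
\item $\alpha_1, \ldots, \alpha_r$ are the simple roots of $\Phi$, not rescaled,
  so they are a basis of $M$;
\item $P = \conv(Wu)$, with $u$ in the interior of $D$;
\item for a face $F$ of $P$, the linear subspace parallel to $F$ is $V_F$, and
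  $M_F := M \cap V_F$.
\end{itemize}

\subsection{}
The standard description of a real projective toric variety
(\cite[\S2.4]{J85}; see also \cite[\S\S4.1--4.2]{Ful93}) is a homeomorphism
\[
  X_P^\R \cong \bigl(\Hom(M,\{\pm 1\}) \times P\bigr)/\!\sim,
\]
where $(\epsilon,p) \sim (\delta,p)$ if $\epsilon$ and $\delta$ agree on $M_F$
for the smallest face $F$ containing $p$. It comes from the moment map. If that
map is formed from all lattice points of $P$ with equal weights, the
homeomorphism is $W$-equivariant.

Thus $X_P^\R$ has one \word{cell} $(F,\epsilon)$, a copy of the relative interior
of $F$, for each face $F$ and each character
$\epsilon \colon M_F \to \{\pm 1\}$. The group $W$ permutes the cells by
$w(F,\epsilon) = (wF, \epsilon \circ w^{-1})$. The characteristic map
$F \to X_P^\R$ of a cell is equivariant for the stabilizer of that cell.

\subsection{}
Two lemmas describe the images of these cells in the quotient.

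\begin{lemma}\label{stabilizer}
If $\dim F > 0$, then each cell $(F,\epsilon)$ is stabilized by $s_\beta$ for
some root $\beta \in V_F$.
\end{lemma}

\begin{proof}
We first recall the shape of $F$. Let $\ell$ be interior to $D$, and let
$x \in Wu$ maximize $\ip{-,\ell}$. Comparing $x$ with each $s_i x$ shows that
$x \in D$, so $x = u$. It follows that the normal cones at the vertices of $P$
are the chambers of $W$. After translating $F$ by $W$, we may therefore assume
that $F$ is the face on which some $\ell \in D$ is maximized, and that $V_F$ is
spanned by the simple roots orthogonal to $\ell$. So the set
$\Phi_F := \Phi \cap V_F$ is nonempty and generates $M_F$. For
$\beta \in \Phi_F$, the reflection $s_\beta$ fixes $\ell$, so it preserves $F$
and permutes $\Phi_F$.

If $\epsilon(\beta) = 1$ for some $\beta \in \Phi_F$, then $s_\beta$ fixes
$\epsilon$, because $s_\beta m - m \in \Z\beta$ for all $m \in M_F$. Otherwise
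$\epsilon$ is constant on the generating set $\Phi_F$, and every $s_\beta$ with
$\beta \in \Phi_F$ fixes $\epsilon$.
\end{proof}

The next lemma is a variant of \cite[Proposition 5.1]{ACP22}, which says that the
quotient of a sphere by a finite orthogonal group containing a reflection is
contractible. We adapt the proof given there.

\begin{lemma}\label{collapse}
Let $F$ be a polytope in a Euclidean space, with the origin in its interior. If a
finite orthogonal group $H$ preserves $F$ and contains a reflection, then
$\partial F/H$ is a strong deformation retract of $F/H$.
\end{lemma}

\begin{proof}
The reflections in $H$ generate a normal subgroup $H_0$. Let $C$ be a closed
chamber of $H_0$, and let $\Omega$ be the stabilizer of $C$ in $H$. Since $H_0$
is transitive on its chambers, $H = H_0\Omega$. Since $C$ meets each $H_0$-orbit
exactly once, the map $(F \cap C)/\Omega \to F/H$ is a continuous bijection of
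compact Hausdorff spaces, hence a homeomorphism.

By averaging, choose an $\Omega$-fixed point $\rho$ in the interior of $C$, so
small that $-\rho$ is interior to $F$. As $H_0$ is nontrivial, $-\rho \notin C$.
Push each $x \in F \cap C$ radially away from $-\rho$ until it reaches
$\partial F$. The points $x + t(x+\rho)$, $t \geq 0$, all lie in $C$. So this is
an $\Omega$-equivariant strong deformation retraction of $F \cap C$ onto
$\partial F \cap C$, and it descends to the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $Y_d$ be the image of the $d$-skeleton in $X_P^\R/W$, and let $d \geq 1$.
Choose one cell $(F,\epsilon)$ from each orbit of $d$-cells, and let $H$ denote
its stabilizer. Then $Y_d$ is obtained from $Y_{d-1}$ by attaching each $F/H$
along $\partial F/H$. With the barycenter of $F$ as origin, $H$ acts orthogonally
on the affine span of $F$. By Lemma \ref{stabilizer}, some element of $H$ acts
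there as a reflection. By Lemma \ref{collapse}, $Y_d$ deformation retracts onto
$Y_{d-1}$.

Hence $X_P^\R/W$ deformation retracts onto $Y_0$. This is a single point, since
each vertex of $P$ carries one cell and $W$ is transitive on the vertices.
\end{proof}

\end{document}
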